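\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\nd}{\hat{d}}
\newcommand{\lt}{\underline{\tau}}
\DeclareMathOperator{\Int}{int}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\title[Complete null distances]{Complete null distances\\ from Geroch's time function to nonsmooth spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C50 (primary), 53C23, 54F05}
\keywords{Global hyperbolicity, null distance, completeness, volume functions, Lorentzian length spaces}

\begin{document}

\begin{abstract}
Burtscher and Garc\'ia-Heveling showed that a smooth spacetime is globally hyperbolic if and only if some time function has a complete null distance. We prove that Geroch's volume time function is always such a function, for every admissible measure, and that the same construction detects causal continuity and causal simplicity. We then characterize all time functions with complete null distance, assuming nothing beyond continuity. Finally, we extend the theorem to continuous metrics, proper cone structures and locally compact Lorentzian length spaces, and show that it fails for general closed cone structures.
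\end{abstract}

\maketitle

\section{Introduction}

In 1970 Geroch \cite{Ge} proved that every globally hyperbolic spacetime has a Cauchy time function. His function is explicit: it compares the volumes of the past and the future of a point. In 2016 Sormani and Vega \cite{SV} attached a distance to every time function, and Burtscher and Garc\'ia-Heveling \cite{BG} later found that this distance turns global hyperbolicity into a completeness property. We sharpen their theorem in three directions.

A spacetime $(M,g)$ is a connected, time-oriented Lorentzian manifold, smooth unless stated otherwise. We write $p\le q$ for $q\in J^+(p)$, which includes $p=q$, and $p\ll q$ for $q\in I^+(p)$. A function $f\colon M\to\R$, continuous or not, is \emph{isotone} if $p\le q$ implies $f(p)\le f(q)$. A \emph{time function} is a continuous function with $f(p)<f(q)$ whenever $p\le q$ and $p\ne q$. A \emph{temporal function} is a smooth function whose differential is positive on future-directed causal vectors.

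\begin{defn}\label{def:null}
A \emph{zigzag} is a finite or infinite sequence $x_0,x_1,\ldots$ such that $x_{i-1}\le x_i$ or $x_i\le x_{i-1}$ for each $i$. Its \emph{null length} with respect to an isotone function $f$ is $\sum_i|f(x_i)-f(x_{i-1})|$. The \emph{null distance} $\nd_f(p,q)$ is the infimum of the null lengths of the finite zigzags from $p$ to $q$.

The pseudometric $\nd_f$ is \emph{definite} if it is a metric, and \emph{complete} if it is a complete metric. It \emph{encodes causality} if
\[
 p\le q\iff \nd_f(p,q)=f(q)-f(p).
\]
\end{defn}

Joining consecutive points by causal curves gives back the definition of \cite{SV} by piecewise causal curves.

\begin{thm}[Burtscher--Garc\'ia-Heveling {\cite[Thm.~1.4]{BG}}]\label{thm:BG}
A spacetime is globally hyperbolic if and only if it has a time function with complete null distance.
\end{thm}

The proof in \cite{BG} starts from a \emph{completely uniform} temporal function $\sigma$. This means that there is a complete Riemannian metric $h$ with
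\begin{equation}\label{eq:uniform}
 d\sigma(v)\ge\|v\|_h\quad\text{for all future-directed causal }v.
\end{equation}
Such functions were constructed by Bernard and Suhr \cite{BS1}, see also \cite{M19}. Burgos, Flores and S\'anchez \cite{BFS} extended Theorem~\ref{thm:BG} to spacetimes with timelike boundary, and showed that complete uniformity is equivalent to completeness of the normalized Wick-rotated metric. A different, order-theoretic completeness criterion for global hyperbolicity is due to Minguzzi \cite{M26}.

A Cauchy temporal function can have an incomplete null distance \cite[Ex.~4.5]{BG}. Our first result says that Geroch's function never has this defect. Call a Borel probability measure $\mu$ on $M$ \emph{admissible} if it is positive on nonempty open sets and vanishes on all sets $\partial I^\pm(p)$. Every probability measure with a positive smooth density is admissible. Put
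\[
 V^\pm(p):=\mu(I^\pm(p)),\qquad \tau_\mu:=\log\frac{V^-}{V^+},\qquad \lt_\mu(p):=\sup_{x\ll p}\tau_\mu(x).
\]
Thus $\tau_\mu$ is Geroch's function and $\lt_\mu$ is its lower semicontinuous envelope. Both are defined and isotone on every spacetime.

\begin{thm}\label{thm:geroch}
Let $(M,g)$ be any spacetime, $\mu$ any admissible measure, and $\nd_\mu$ the null distance of $\lt_\mu$. Then $(M,g)$ is
\begin{enumerate}
\item[(i)] past distinguishing if and only if $\nd_\mu$ is definite;
\item[(ii)] causally continuous if and only if $\nd_\mu$ is definite and induces the manifold topology;
\item[(iii)] causally simple if and only if, in addition, $\nd_\mu$ encodes causality;
\item[(iv)] globally hyperbolic if and only if $\nd_\mu$ is complete.
\end{enumerate}
In cases \textup{(ii)--(iv)}, $\lt_\mu=\tau_\mu$ is a time function. If $(M,g)$ is past or future distinguishing, then \textup{(iv)} also holds for the null distance of $\tau_\mu$ itself.
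\end{thm}

Part (iv) replaces the existence statement of Theorem~\ref{thm:BG} by a test on one explicit function, and it presupposes no causality condition. The closest earlier results that we know are the local anti-Lipschitz property of volume functions, due to Chru\'sciel, Grant and Minguzzi \cite{CGM}, and a theorem of Chalumeau \cite[Prop.~6.13]{Ch}. He obtains complete null distances from logarithms of cosmological times and of their ratios, on certain domains in Minkowski space.

Our second result determines which time functions can occur in Theorem~\ref{thm:BG}. For temporal functions, completeness is equivalent to complete uniformity, as one sees by combining \cite[Lem.~2.4, 2.5]{BG} with \cite{BFS}. Complete uniformity remains sufficient for the locally Lipschitz weak temporal functions of \cite{BG}, but we show that it is no longer necessary (Example~\ref{ex:cantor}). The general answer is the following theorem of Hopf--Rinow type.

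\begin{thm}\label{thm:HR}
Let $\tau$ be a time function on a spacetime $(M,g)$ such that $\nd_\tau$ is definite. The following are equivalent.
\begin{enumerate}
\item[(i)] $\nd_\tau$ is complete.
\item[(ii)] Closed $\nd_\tau$-balls are compact.
\item[(iii)] Every infinite zigzag of finite null length lies in a compact set.
\item[(iv)] $\tau$ is the time component of a proper continuous map $(\tau,\rho)\colon M\to\R^{1,1}$ that preserves the causal relation.
\item[(v)] For every continuous $\varepsilon\colon M\to(0,\infty)$ there is a completely uniform temporal function $\sigma$ with $|\sigma-\tau|<\varepsilon$.
\end{enumerate}
\end{thm}

By Bernard and Suhr \cite[Thm.~3]{BS2}, every Cauchy time function is a \emph{uniform} limit of completely uniform temporal functions. Condition (v) shows that completeness is exactly what is needed for approximation in the \emph{fine} topology.

Third, we remove the smooth structure from Theorem~\ref{thm:BG}. Null distances on the Lorentzian length spaces of Kunzinger and S\"amann \cite{KS} were introduced in \cite{KSt}, and Cauchy time functions on such spaces were constructed in \cite{BG2}. Temporal functions and Riemannian metrics are not available there.

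\begin{thm}\label{thm:nonsmooth}
Let $X$ be a spacetime with continuous metric, a connected proper cone structure, a connected locally compact Lorentzian length space or, more generally, a causal path space (Definition~\ref{def:cps}). Then $X$ is globally hyperbolic if and only if it has a time function $\tau$ with complete null distance. In that case $\tau$ can be chosen so that $\nd_\tau$ also encodes causality.
\end{thm}

Local compactness is automatic for globally hyperbolic Lorentzian length spaces, and the converse implication fails without it. The theorem also fails for general closed cone structures, even if infinite distances are allowed (Example~\ref{ex:tree}).

Earlier global results on encoding causality \cite{SS,BG,Ga} impose conditions on the level sets of $\tau$, and an arbitrary temporal function on a causally simple spacetime need not encode causality \cite[Sec.~3.3]{BG}. As a by-product we find exactly when some temporal function does. Let $K^+$ be the smallest closed transitive relation containing $\le$.

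\begin{thm}\label{thm:K}
Every stably causal spacetime has a temporal function $\tau$ such that $\nd_\tau(p,q)=\tau(q)-\tau(p)$ if and only if $(p,q)\in K^+$. Consequently, a spacetime is causally simple if and only if it has a temporal function whose null distance encodes causality.
\end{thm}

All proofs rest on one observation: each way of writing $\tau$ as a sum of isotone functions gives a lower bound for $\nd_\tau$. Section~\ref{sec:lower} develops it and contains the proof of Theorem~\ref{thm:K}. Theorems~\ref{thm:HR} and \ref{thm:nonsmooth} are proved in Section~\ref{sec:complete}, and Theorem~\ref{thm:geroch} in Section~\ref{sec:geroch}. The last two sections end with counterexamples.

\section{Lower bounds for the null distance}\label{sec:lower}

We first fix a setting that covers all spaces in Theorem~\ref{thm:nonsmooth}. We then derive the lower bound and apply it to Theorem~\ref{thm:K}.

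\subsection{Causal path spaces}

\begin{defn}\label{def:cps}
Let $X$ be a connected, locally compact, metrizable space. Suppose we are given a class of continuous paths $[a,b]\to X$, called \emph{causal curves}, which contains the constant paths and is closed under restriction and concatenation. Write $p\le q$ if a causal curve runs from $p$ to $q$. We call $X$ a \emph{causal path space} if the following hold.
\begin{enumerate}
\item[(C1)] Every point has an open neighborhood $U$ with this property: if the initial and final points of a sequence of causal curves in $U$ converge to $p\in U$ and $q\in U$, respectively, then $p\le q$.
\item[(C2)] Every neighborhood of a point $x$ contains a point $y$ such that $x\in\Int J^+(y)$ or $x\in\Int J^-(y)$.
\end{enumerate}
We call $X$ \emph{globally hyperbolic} if $\le$ is closed and antisymmetric, and $J^+(C)\cap J^-(C)$ is compact for every compact $C\subseteq X$.
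\end{defn}

Like every connected, locally compact, metrizable space, $X$ is second countable. Isotone functions, time functions, null distances and $K^+$ are defined as before.

Connected proper cone structures \cite{M19} are causal path spaces. They include all spacetimes with smooth or continuous metric. Here (C1) follows from the limit curve theorem, since causal curves in a small chart have bounded length. Condition (C2) holds because the cones contain a constant open cone in a small chart.

Connected locally compact Lorentzian length spaces \cite{KS} are causal path spaces too. Their causal relation is generated by causal curves, and they are locally causally closed, which gives (C1). Every point $x$ is the initial point of a timelike curve, and $I^-(y)$ is an open neighborhood of $x$ for each later point $y$ of that curve. This gives (C2).

In all these cases the above notion of global hyperbolicity agrees with the customary one, see \cite{M23}.

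\subsection{Basic properties}

For isotone $f$ we always have $\nd_f(p,q)\ge|f(q)-f(p)|$, with equality if $p\le q$. In particular, a continuous isotone function with definite null distance is a time function.

\begin{lem}\label{lem:lower}
Let $f$ be isotone.
\begin{enumerate}
\item[(a)] If $\delta$ is a pseudometric with $\delta(p,q)\le f(q)-f(p)$ for all $p\le q$, then $\delta\le\nd_f$.
\item[(b)] If $f=\sum_nf_n$, where the $f_n$ are isotone and the sum converges absolutely at each point, then $\nd_f(p,q)\ge\sum_n|f_n(q)-f_n(p)|$.
\item[(c)] A function $\rho$ is $1$-Lipschitz for $\nd_f$ if and only if $f+\rho$ and $f-\rho$ are isotone.
\end{enumerate}
\end{lem}

\begin{proof}
For (a), apply the triangle inequality for $\delta$ along a zigzag. Part (b) is the case $\delta(p,q)=\sum_n|f_n(q)-f_n(p)|$. The functions $f\pm\rho$ are isotone precisely when $|\rho(q)-\rho(p)|\le f(q)-f(p)$ for all $p\le q$. So (c) follows from (a) and from $\nd_f(p,q)=f(q)-f(p)$ for $p\le q$.
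\end{proof}

The next lemma is known for smooth spacetimes \cite{SV,AB}, and versions for Lorentzian length spaces appear in \cite{KSt,BHNR}. The usual arguments carry over.

\begin{lem}\label{lem:top}
Any two points of a causal path space $X$ are joined by a zigzag. If $\tau$ is continuous and isotone, then $\nd_\tau$ is continuous. If $\nd_\tau$ is also definite, it is a length metric that induces the topology of $X$.
\end{lem}

\begin{proof}
Given $x$ and $\varepsilon>0$, use (C2) to choose $y$ with $|\tau(y)-\tau(x)|<\varepsilon$ such that all points $z$ near $x$ are causally related to $y$. Then $x,y,z$ is a zigzag. Hence being joined by a zigzag is an equivalence relation with open classes, and there is only one class. Moreover, $\nd_\tau(x,z)<3\varepsilon$ for $z$ close to $x$, which proves continuity.

Let $\nd_\tau$ be definite and let $B$ be a relatively compact open neighborhood of $x$. There is $r>0$ with $\nd_\tau(x,\cdot)\ge r$ on the compact set $\partial B$. A piecewise causal curve from $x$ that leaves $B$ meets $\partial B$, so its null length is at least $r$. Thus $B$ contains the open $\nd_\tau$-ball of radius $r$ about $x$, and the topologies agree. Finally, the $\nd_\tau$-length of a piecewise causal curve equals its null length, so $\nd_\tau$ is a length metric.
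\end{proof}

\subsection{Proof of Theorem~\ref{thm:K}}

We use two known representation results.

\begin{thm}\label{thm:levin}
\begin{enumerate}
\item[(a)] \textup{(Levin \cite{Le}, see \cite[Thm.~3]{M10}.)} Let $R$ be a closed, reflexive and transitive relation on a second countable, locally compact Hausdorff space. If $(p,q)\notin R$, there is a continuous function $u$, nondecreasing with respect to $R$, such that $u(p)>u(q)$.
\item[(b)] \textup{(Minguzzi \cite[Thm.~9, 10]{M10}, see also \cite{BS1,M19}.)} A spacetime is stably causal if and only if $K^+$ is antisymmetric. In that case, if $(p,q)\notin K^+$, there is a temporal function $u$ with $u(p)>u(q)$.
\end{enumerate}
\end{thm}

\begin{prop}\label{prop:K}
Let $X$ be a causal path space on which $K^+$ is antisymmetric. There is a time function $\tau_0$ with the following property. For every continuous isotone $f$, the null distance of $\tau=\tau_0+f$ is definite, and
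\[
 \nd_\tau(p,q)=\tau(q)-\tau(p)\iff(p,q)\in K^+.
\]
On a smooth spacetime, $\tau_0$ can be chosen temporal.
\end{prop}

\begin{proof}
By Theorem~\ref{thm:levin}(a), the complement of $K^+$ is covered by open sets $\{(p,q)\mid u(p)>u(q)\}$ with $u$ continuous and isotone. Countably many functions $u_n$ suffice. Choose $c_n>0$ so small that $\tau_0:=\sum_nc_nu_n$ converges absolutely and uniformly on compact sets. On a smooth spacetime, take the $u_n$ temporal and let the sum converge locally in $C^\infty$, so that $\tau_0$ is temporal. Lemma~\ref{lem:lower}(b) gives
\[
 \nd_\tau(p,q)\ge\sum_nc_n|u_n(q)-u_n(p)|+|f(q)-f(p)|.
\]
If $p\ne q$, then $(p,q)$ or $(q,p)$ lies outside $K^+$, so the right-hand side is positive. If $(p,q)\notin K^+$, then $u_n(q)<u_n(p)$ for some $n$, so it is strictly larger than $\tau(q)-\tau(p)$.

Conversely, the relation $\nd_\tau(p,q)=\tau(q)-\tau(p)$ contains $\le$. It is transitive by the triangle inequality and closed by Lemma~\ref{lem:top}. Hence it contains $K^+$.
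\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:K}]
The first claim is Proposition~\ref{prop:K} with $f=0$. Causal simplicity means that $\le$ is closed and antisymmetric. Then $K^+$ coincides with $\le$, and the first claim applies. Conversely, a time function makes $\le$ antisymmetric, and if its null distance encodes causality, then $\le$ is closed by Lemma~\ref{lem:top}.
\end{proof}

\section{Completeness}\label{sec:complete}

Most of Theorem~\ref{thm:HR} holds in causal path spaces. We prove that part first, deduce Theorem~\ref{thm:nonsmooth}, and then turn to condition (v).

\subsection{The metric characterizations}

A map $(\tau,\rho)$ into $\R^{1,1}$ preserves the causal relation if and only if $\tau+\rho$ and $\tau-\rho$ are isotone.

\begin{prop}\label{prop:HR}
Let $\tau$ be a time function on a causal path space $X$ such that $\nd_\tau$ is definite. Then conditions \textup{(i)--(iv)} of Theorem~\ref{thm:HR} are equivalent, and they imply that $X$ is globally hyperbolic.
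\end{prop}

\begin{proof}
\textbf{Step 1. The equivalences.}
By Lemma~\ref{lem:top}, $(X,\nd_\tau)$ is a locally compact length space. So (i) implies (ii) by the Hopf--Rinow--Cohn-Vossen Theorem \cite[Sec.~2.5]{BBI}. If (ii) holds, then $\rho:=\nd_\tau(o,\cdot)$ is proper for any $o\in X$, and (iv) follows from Lemma~\ref{lem:lower}(c). If (iv) holds, then $\tau$ and $\rho$ are bounded along every zigzag of finite null length, which gives (iii).

Assume (iii). A Cauchy sequence has a subsequence with $\nd_\tau(p_n,p_{n+1})<2^{-n}$, and these points lie on an infinite zigzag of finite null length. Hence they lie in a compact set, and the Cauchy sequence converges. This is (i).

\medskip
\textbf{Step 2. The causal relation is closed.}
Assume (ii). Let $\gamma_n$ be causal curves from $p_n$ to $q_n$, where $p_n\to p$ and $q_n\to q$. Put $T:=\sup_n(\tau(q_n)-\tau(p_n))$. Along each $\gamma_n$ the null distance is the difference of the values of $\tau$, so all $\gamma_n$ lie in one compact ball $B$. Choose $r>0$ such that every $r$-ball centered in $B$ is contained in a set $U$ as in (C1), and fix an integer $k>2T/r$.

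Divide $\gamma_n$ at points $p_n=x_n^0,\ldots,x_n^k=q_n$ into $k$ pieces with equal increments of $\tau$. Along a subsequence, $x_n^i\to x^i\in B$ for all $i$. For large $n$, both the $i$-th piece and $x^i$ lie in the $r$-ball about $x^{i-1}$. By (C1), $x^{i-1}\le x^i$ for all $i$, and so $p\le q$.

\medskip
\textbf{Step 3. Global hyperbolicity.}
The relation $\le$ is antisymmetric because $\tau$ is a time function. Let $C$ be compact. By Step~2, $J^+(C)\cap J^-(C)$ is closed. Each of its points is within distance $\max_C\tau-\min_C\tau$ of $C$, so it is compact by (ii).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:nonsmooth}}

We sum isotone functions that vanish on larger and larger compact sets. A smooth construction of this kind is used in \cite[Sec.~2]{BS2}.

\begin{proof}[Proof of Theorem~\ref{thm:nonsmooth}]
One implication is contained in Proposition~\ref{prop:HR}. Let $X$ be globally hyperbolic, so that $K^+$ coincides with $\le$. Since $J^+(C)\cap J^-(C)$ is compact for compact $C$, we can exhaust $X$ by compact sets $C_n\subseteq\Int C_{n+1}$ that satisfy $C_n=J^+(C_n)\cap J^-(C_n)$.

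\medskip
\textbf{Step 1. For $x\notin C_n$ there is a continuous isotone $f$ with $f=0$ on $C_n$ and $f(x)\neq0$.}
Either $x\notin J^-(C_n)$ or $x\notin J^+(C_n)$. By symmetry we may assume the former. For each $y\in C_n$ we then have $x\not\le y$. By Theorem~\ref{thm:levin}(a), after adding a constant, there is a continuous isotone $u$ with $u(x)>0>u(y)$. By compactness, finitely many such functions satisfy $\min_ju_j<0$ on $C_n$. Take $f:=\max\{0,\min_ju_j\}$.

\medskip
\textbf{Step 2. Construction of $\tau$.}
The compact set $A_n:=C_{n+2}\setminus\Int C_{n+1}$ is disjoint from $C_n$. By Step~1 and rescaling, there is a finite family $\mathcal F_n$ of continuous isotone functions that vanish on $C_n$ and satisfy $\sum_{f\in\mathcal F_n}|f|\ge n$ on $A_n$. With $\tau_0$ from Proposition~\ref{prop:K}, set
\[
 \tau:=\tau_0+\sum_n\sum_{f\in\mathcal F_n}f,\qquad \rho:=\sum_n\sum_{f\in\mathcal F_n}|f|.
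\]
The sums are locally finite, so both functions are continuous. By Proposition~\ref{prop:K}, $\nd_\tau$ is definite and encodes causality. The function $\rho$ is proper because $\{\rho\le n\}\subseteq C_{n+2}$. Finally, $f\pm|f|$ is isotone whenever $f$ is, so $\tau\pm\rho$ are isotone. Thus condition (iv) holds, and $\nd_\tau$ is complete by Proposition~\ref{prop:HR}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:HR}}

We approximate on compact sets by the lattice argument from the Stone--Weierstrass Theorem, familiar for ordered spaces from \cite{Na}. We then glue the approximations by a smoothed maximum, an idea due to Richberg \cite{Ri}.

\begin{lem}\label{lem:approx}
Let $f$ be a continuous isotone function on a globally hyperbolic spacetime $(M,g)$, let $C$ be compact and $\delta>0$. There is a temporal function $\lambda$ on $M$ with $|\lambda-f|<\delta$ on $C$.
\end{lem}

\begin{proof}
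For all $x,y\in C$ there is a temporal function $\lambda_{xy}$ with
\[
 \lambda_{xy}(x)<f(x)+\delta,\qquad\lambda_{xy}(y)>f(y)-\delta.
\]
Indeed, if $f(y)\le f(x)$, add a small positive multiple of any temporal function to the constant $f(x)$. If $f(y)>f(x)$, then $y\not\le x$, and Theorem~\ref{thm:levin}(b) gives a temporal $u$ with $u(y)>u(x)$. An increasing affine function of $u$ then agrees with $f$ at $x$ and $y$.

For fixed $y$, the minimum of finitely many $\lambda_{xy}$ is smaller than $f+\delta$ on $C$, and it is larger than $f-\delta$ near $y$. Using compactness again, we get finitely many temporal functions $\lambda_{ij}$ with $|\max_j\min_i\lambda_{ij}-f|<\delta$ on $C$. As $N\to\infty$, the smooth functions
\[
 \frac1N\log\sum_j\Big(\sum_ie^{-N\lambda_{ij}}\Big)^{-1}
\]
converge uniformly to $\max_j\min_i\lambda_{ij}$. They are temporal, since at each point their differentials are convex combinations of the $d\lambda_{ij}$.
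\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:HR}]
By Proposition~\ref{prop:HR} it suffices to show that (v) implies (i) and that (ii) implies (v).

\medskip
\textbf{Step 1. (v) implies (i).}
Suppose that $\nd_\tau$ is incomplete. Through a subsequence of a divergent Cauchy sequence there passes an infinite zigzag $(x_i)$ of finite null length. It is itself a divergent Cauchy sequence, so it has no accumulation point. Therefore the continuous function
\[
 \varepsilon(x):=\inf_i\big(2^{-i}+\nd_\tau(x,x_i)\big)
\]
is positive, and $\varepsilon(x_i)\le2^{-i}$. Let $\sigma$ be given by (v), and let $h$ be as in \eqref{eq:uniform}. Integrating \eqref{eq:uniform} along causal curves, we obtain
\[
 \sum_id_h(x_{i-1},x_i)\le\sum_i|\sigma(x_i)-\sigma(x_{i-1})|\le\sum_i|\tau(x_i)-\tau(x_{i-1})|+4<\infty.
\]
Since $h$ is complete, $(x_i)$ converges, a contradiction.

\medskip
\textbf{Step 2. Local approximations.}
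Assume (ii), so that $M$ is globally hyperbolic. Let $\varepsilon$ be given, without loss of generality with $\varepsilon\le1$. Put $\rho:=\nd_\tau(o,\cdot)$ and let $f$ be one of the two functions $\tau\pm\rho/2$. By Lemma~\ref{lem:lower}(c), $f+\phi\circ\rho$ is isotone for every $\frac12$-Lipschitz function $\phi\colon\R\to\R$.

For $k=0,1,\ldots$ the set $A_k:=\{|\rho-k|\le1\}$ is compact. Choose $0<\eta_k\le\frac18$ with $4\eta_k\le\varepsilon$ on $A_k$. By Lemma~\ref{lem:approx} there is a temporal function $\lambda_k$ that differs from the isotone function $f+\eta_k(3-4|\rho-k|)$ by less than $\eta_k/2$ on $A_k$. Hence
\begin{align}
 \lambda_k&>f+\eta_k/2&&\text{where }|\rho-k|\le\tfrac12,\label{eq:l1}\\
 \lambda_k&<f&&\text{where }|\rho-k|=1,\label{eq:l2}\\
 \lambda_k&<f+\varepsilon&&\text{on }A_k.\label{eq:l3}
\end{align}

\medskip
\textbf{Step 3. Gluing.}
Fix a smooth function $\psi\colon\R\to\R$ with $\psi=0$ on $(-\infty,0]$, $\psi'>0$ on $(0,\infty)$ and $\psi(1)=1$. Define
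\[
 \Psi(x,s):=\sum_{k\,:\,x\in A_k}\psi\Big(\frac{2(\lambda_k(x)-s)}{\eta_k}\Big).
\]
The sum is locally finite. It is smooth on the open set $\{s>f(x)\}$, because by \eqref{eq:l2} the $k$-th term vanishes near every point of this set with $|\rho(x)-k|=1$.

We have $\Psi(x,f(x))>1$ by \eqref{eq:l1}, and $\Psi(x,f(x)+\varepsilon(x))=0$ by \eqref{eq:l3}. Moreover, $\partial_s\Psi<0$ wherever $\Psi>0$. So the equation $\Psi(x,s)=1$ has a unique solution $s=s(x)$, and $f<s<f+\varepsilon$. By the Implicit Function Theorem, $s$ is smooth and $ds$ is a convex combination of the $d\lambda_k$ at each point. Thus $s$ is temporal.

\medskip
\textbf{Step 4. (ii) implies (v).}
Step~3 provides temporal functions $\sigma_\pm$ with $|\sigma_\pm-(\tau\pm\rho/2)|<\varepsilon$. Put
\[
 \sigma:=\tfrac12(\sigma_++\sigma_-),\qquad r:=\tfrac12(\sigma_+-\sigma_-).
\]
Then $\sigma$ is temporal and $|\sigma-\tau|<\varepsilon$. The function $r$ is proper because $|r-\rho/2|<1$. For future-directed causal $v$ we have $|dr(v)|\le d\sigma(v)$, since $\sigma\pm r=\sigma_\pm$.

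Rescale any Riemannian metric conformally to obtain a metric $h_0$ with $\|v\|_{h_0}\le d\sigma(v)$ for all such $v$. Then $h:=\frac12(h_0+dr\otimes dr)$ satisfies \eqref{eq:uniform}. It is complete because the proper function $r$ is Lipschitz with respect to $d_h$.
\end{proof}

\subsection{Counterexamples}

The first example shows that the approximation in condition (v) cannot be omitted. Weak temporal functions are the time functions that are locally Lipschitz and anti-Lipschitz with respect to a Riemannian distance. In \cite[Def.~4.1]{BG} they are called completely uniform if \eqref{eq:uniform} holds almost everywhere.

\begin{ex}[Complete and weak temporal, but not completely uniform]\label{ex:cantor}
Let $E\subseteq\R$ be closed, nowhere dense, $1$-periodic and of positive measure. On $\R^{1,n}$ consider
\[
 \tau(t,x):=\arctan t+\int_0^t\mathbf 1_E(s)\,ds.
\]
This is a locally bi-Lipschitz function of $t$ that maps onto $\R$, so it is weak temporal. A zigzag of null length $L$ stays in a slab $|t|\le T$, where $T$ depends only on the initial point and an upper bound for $L$. Its Euclidean length is then at most $\sqrt2(1+T^2)L$. Hence $\nd_\tau$ is definite, and it is complete by Theorem~\ref{thm:HR}(iii).

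Suppose that \eqref{eq:uniform} holds for $\tau$ almost everywhere, with some continuous metric $h$. Then $\|\partial_t\|_h\le(1+t^2)^{-1}$ almost everywhere on the dense open set $\{t\notin E\}$, and so everywhere. The $t$-axis has finite length, and $h$ is incomplete.
\end{ex}

The last assertion of Theorem~\ref{thm:nonsmooth} is not a consequence of completeness.

\begin{ex}[Complete, but causality is not encoded]
On $\R^{1,1}$ let $\tau:=t^3+(t-x)$. By Lemma~\ref{lem:lower}(b), $\nd_\tau$ dominates the sum of the absolute differences of $t^3$ and of $t-x$. So it is definite and has compact closed balls. Join $p=(0,0)$ to $q=(0,-1)$ by $2k$ null segments that bounce between $t=0$ and $t=\frac1{2k}$. The null length is $1+\frac1{4k^2}$. Thus $\nd_\tau(p,q)=1=\tau(q)-\tau(p)$, although $p\not\le q$. This is consistent with \cite[Thm.~1.9]{BG}, because $\tau$ is not locally anti-Lipschitz with respect to a Riemannian distance.
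\end{ex}

Local compactness cannot be dropped from Theorem~\ref{thm:nonsmooth}. On the Minkowski space $\R\times H$ over an infinite-dimensional Hilbert space, the null distance of $t$ is $\max\{|t-t'|,\|x-x'\|\}$. It is complete, but the diamonds of chronologically related points are not compact.

Nor can (C2) be dropped. Without it null distances may be infinite, so we now allow metrics to take the value $\infty$. Recall that a closed cone structure \cite{M19} is a closed field of nonempty sharp convex cones, possibly with empty interior.

\begin{ex}[A globally hyperbolic closed cone structure with no complete null distance]\label{ex:tree}
For a binary word $w=w_1\cdots w_n$ put
\[
 v_w:=\Big(\sum_{i=1}^nw_i8^{-i},\,8^{-n}\Big)\in\R^2.
\]
For $n\geq1$ let $e_w$ be the segment from $v_{w_1\cdots w_{n-1}}$ to $v_w$. Its length $|e_w|$ is at most $8^{1-n}$. The closure $T$ of the union of these segments is a tree with one end $v_\xi$ for each infinite word $\xi$.

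Let $u_w$ be the vector of length $2^{-n}$ along $e_w$ that points towards $v_w$ if $w_n=0$, and away from $v_w$ if $w_n=1$. At $(t,x)\in\R\times\R^2$ take the convex cone generated by $\partial_t$ and the vectors $\partial_t+u_w$ with $x\in e_w$. Since $|u_w|\to0$, this is a closed cone structure. Its cones lie in the Minkowski cones, so it is globally hyperbolic by the limit curve theorem.

The projection of a causal curve to $\R^2$ is constant or stays in $T$, and it runs through each edge $e_w$ only in the direction $u_w$. Suppose that $\xi$ is not eventually constant. Then the edges leading to $v_\xi$ change their orientation infinitely often, so no causal curve enters or leaves the line $\R\times\{v_\xi\}$.

Let $\tau$ be a time function with definite null distance. For any $\xi$ define a zigzag by
\[
 p_n:=(t_n,v_{\xi_1\cdots\xi_n}),\qquad t_0:=0,\qquad t_n:=t_{n-1}+(-1)^{\xi_n}2^n|e_{\xi_1\cdots\xi_n}|.
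\]
Its $n$-th step is past-directed precisely when $\xi_n=1$. All these zigzags lie in $[-3,3]\times T$, where $\tau$ is uniformly continuous. Hence $|\tau(p_n)-\tau(p_{n-1})|\le\omega_n$ for a sequence $\omega_n\to0$ independent of $\xi$. Choose $\xi$ not eventually constant and with $\sum_{\xi_n=1}\omega_n<\infty$. The first $N$ steps have null length at most $\tau(p_N)-\tau(p_0)+2\sum_{\xi_n=1}\omega_n$, which is bounded in $N$. So $(p_n)$ is a Cauchy sequence for $\nd_\tau$. Let $p=(t_\infty,v_\xi)$ be its Euclidean limit.

Suppose that $\nd_\tau(p_n,y)\to0$. Then $\tau(y)=\tau(p)$, and $y$ projects to a point $\bar y\in T\setminus\{v_\xi\}$. For large $N$, the vertex $v:=v_{\xi_1\cdots\xi_N}$ is different from $\bar y$, separates $\bar y$ from the projections of all $p_n$ with $n>N$, and satisfies
\[
 \tau(t_\infty-1,v)<\tau(y)<\tau(t_\infty+1,v).
\]
So there is $z\in\R\times\{v\}$ with $\tau(z)=\tau(y)$. Almost minimizing piecewise causal curves from $p_n$ to $y$ meet the causal line $\R\times\{v\}$ in points $z_n$ with $\nd_\tau(z_n,y)\to0$. Then $\nd_\tau(z,z_n)=|\tau(y)-\tau(z_n)|\to0$. Thus $\nd_\tau(z,y)=0$ with $z\ne y$, a contradiction. Hence $\nd_\tau$ is incomplete.
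\end{ex}

\section{Geroch's time function}\label{sec:geroch}

Let $(M,g)$ be a smooth spacetime and $\mu$ an admissible measure. We abbreviate $\tau:=\tau_\mu$ and $\lt:=\lt_\mu$. The function $\tau$ need not be continuous, so before we can use Section~\ref{sec:complete} we must show that completeness forces continuity.

We recall the following facts, see \cite{HS,Di,MS}. The spacetime is \emph{past distinguishing} if $I^-(p)=I^-(q)$ implies $p=q$. It is \emph{reflecting} if $I^-(p)\subseteq I^-(q)$ is equivalent to $I^+(p)\supseteq I^+(q)$, and this holds if and only if both $V^+$ and $V^-$ are continuous. It is \emph{causally continuous} if it is reflecting and past (equivalently, future) distinguishing. Global hyperbolicity implies causal simplicity, which implies causal continuity.

\subsection{Volume estimates and continuity}

\begin{lem}\label{lem:vol}
\begin{enumerate}
\item[(a)] Let $B$ be a Borel set with $I^-(B)\subseteq B$. If $\mu(I^-(p)\setminus B)=0$, then $I^-(p)\subseteq B$.
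\item[(b)] Let $f$ be $\tau$ or $\lt$, and put $b:=f-V^-$. Then
\begin{equation}\label{eq:sym}
 \nd_f(p,q)\ge\mu\big(I^-(p)\mathbin{\triangle}I^-(q)\big)+|b(q)-b(p)|.
\end{equation}
\item[(c)] Each of $\tau$ and $\lt$ is continuous if and only if $(M,g)$ is reflecting. In that case $\tau=\lt$.
\end{enumerate}
\end{lem}

The first term on the right of \eqref{eq:sym} is the distance between past sets used by Beem \cite{Be}.

\begin{proof}
(a) If $x\in I^-(p)\setminus B$, then $I^+(x)\cap I^-(p)$ is a nonempty open subset of $I^-(p)\setminus B$.

(b) The function $s\mapsto\log s-s$ increases on $(0,1]$. Hence
\[
 \tau-V^-=(\log V^--V^-)-\log V^+
\]
is isotone. If $y_n$ tends to $p$ from the past along a timelike curve, then $\tau(y_n)\to\lt(p)$ and $V^-(y_n)\to V^-(p)$. So $(\lt-V^-)(p)=\sup_{x\ll p}(\tau-V^-)(x)$, and this is isotone too. Thus $b$ is isotone in both cases. The right-hand side of \eqref{eq:sym} is a pseudometric that equals $f(q)-f(p)$ for $p\le q$, and Lemma~\ref{lem:lower}(a) applies.

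(c) The sets $I^+(y)\cap I^-(x)$ with $y\ll p\ll x$ are neighborhoods of $p$. So an isotone function $f$ is continuous at $p$ if and only if its jump $\inf_{x\gg p}f(x)-\sup_{y\ll p}f(y)$ vanishes. Jumps are nonnegative. They are additive in $f$, because they can be computed as limits along a timelike curve through $p$. Finally, $\tau$ and $\lt$ have the same jumps. Hence either of them is continuous if and only if both $\log V^-$ and $-\log V^+$ are. If $\tau$ is continuous, then clearly $\lt=\tau$.
\end{proof}

\begin{prop}\label{prop:cont}
Let $(M,g)$ be past distinguishing and let $f$ be $\tau$ or $\lt$. If $\nd_f$ is complete, then $f$ is continuous.
\end{prop}

\begin{proof}
Fix $x\in M$. On a timelike curve through $x$ choose points
\[
 y_n\ll y_{n+1}\ll x\ll x_{n+1}\ll x_n
\]
with $y_n\to x$ and $x_n\to x$. Along both sequences $f$ is monotone and bounded, so both are Cauchy sequences for $\nd_f$. Let $y'$ and $x'$ be their $\nd_f$-limits. It suffices to show that $y'=x'=x$. Then $f(y_n)$ and $f(x_n)$ converge to $f(x)$, and $f$ has no jump at $x$.

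\medskip
\textbf{Step 1. $y'=x$.}
The sets $I^-(y_n)$ increase to $I^-(x)$. By \eqref{eq:sym}, $I^-(y')$ and $I^-(x)$ differ by a null set. They are equal by Lemma~\ref{lem:vol}(a), and so $y'=x$.

\medskip
\textbf{Step 2. $x'=x$.}
The sets $I^-(x_n)$ decrease to a set $B$ with $I^-(B)\subseteq B$. By \eqref{eq:sym}, $\mu(I^-(x')\mathbin{\triangle}B)=0$, and so $I^-(x')\subseteq B$.

Suppose that $x'\ne x$. Choose an open neighborhood $W$ of $x'$ whose closure is compact, lies in a convex normal neighborhood, and does not contain $x$. Let $w_n\ll x'$ converge to $x'$ in the manifold topology. Since $w_n\in B$, there is a timelike curve from $w_n$ to $x_n$. For large $n$ it starts in $W$ and ends outside $\overline W$. Let $z_n$ be its first point on $\partial W$. Along a subsequence, $z_n\to z\in\partial W$. The causal relation of a convex normal neighborhood is closed, so $x'\le z$ and $I^-(x')\subseteq I^-(z)$.

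If $u\ll z$, then $u\ll z_n\ll x_n$ for infinitely many $n$, so $u\in B$. Thus $I^-(z)\subseteq B$, and $\mu(I^-(z)\setminus I^-(x'))=0$. Lemma~\ref{lem:vol}(a) now gives $I^-(z)=I^-(x')$. As $z\ne x'$, this contradicts past distinction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:geroch}}

\begin{proof}
(i) If $\nd_\mu(p,q)=0$, then $I^-(p)=I^-(q)$ by Lemma~\ref{lem:vol}(a) and (b). Conversely, let $I^-(p)=I^-(q)$, so that $\lt(p)=\lt(q)$. For $y\ll p$ the zigzag $p,y,q$ has null length $2(\lt(p)-\lt(y))$. Since $\sup_{y\ll p}\lt(y)=\lt(p)$, we get $\nd_\mu(p,q)=0$.

\medskip
(ii) If $M$ is causally continuous, then $\lt=\tau$ is continuous by Lemma~\ref{lem:vol}(c), and $\nd_\mu$ is definite by (i). So $\tau$ is a time function, and $\nd_\mu$ induces the manifold topology by Lemma~\ref{lem:top}. Conversely, if $\nd_\mu$ is a metric that induces the manifold topology, then the $1$-Lipschitz function $\lt$ is continuous. Hence $M$ is reflecting, and it is past distinguishing by (i).

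\medskip
(iii) Let $M$ be causally simple, so that (ii) applies. Suppose that $\nd_\mu(p,q)=\tau(q)-\tau(p)$. Then \eqref{eq:sym} gives
\[
 \mu\big(I^-(p)\mathbin{\triangle}I^-(q)\big)\le\mu(I^-(q))-\mu(I^-(p)),
\]
that is, $\mu(I^-(p)\setminus I^-(q))=0$. Hence $I^-(p)\subseteq I^-(q)$ and $p\in\overline{I^-(q)}=J^-(q)$. Conversely, under the stated conditions $\lt$ is a time function and $\nd_\mu$ is continuous. So $\le$ is antisymmetric and closed.

\medskip
(iv) Let $M$ be globally hyperbolic. By (ii), $\lt=\tau$ is a time function with definite null distance, and $V^\pm$ are continuous. Put $\rho:=\log V^-+\log V^+$. The functions
\[
 \tau+\rho=2\log V^-\qquad\text{and}\qquad\tau-\rho=-2\log V^+
\]
are isotone. We claim that $(\tau,\rho)$ is proper. On the preimage of a compact subset of $\R^{1,1}$ we have $V^+\ge c$ and $V^-\ge c$ for some $c>0$. Choose a compact set $C$ with $\mu(M\setminus C)<c$. If $V^\pm(p)\ge c$, then both $I^+(p)$ and $I^-(p)$ meet $C$. So the preimage is a closed subset of the compact set $J^+(C)\cap J^-(C)$, which proves the claim. By Proposition~\ref{prop:HR}, $\nd_\mu$ is complete.

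Conversely, let $\nd_\mu$ be complete. By (i), $M$ is past distinguishing. By Proposition~\ref{prop:cont}, $\lt$ is continuous and hence a time function. Proposition~\ref{prop:HR} shows that $M$ is globally hyperbolic.

\medskip
If $M$ is past distinguishing and $\nd_\tau$ is complete, the last argument applies to $\tau$ as well. Reversing the time orientation replaces $\tau$ by $-\tau$ and leaves the null distance unchanged, which covers future distinguishing spacetimes.
\end{proof}

\begin{rem}
We do not know whether completeness of $\nd_{\tau_\mu}$ implies global hyperbolicity for spacetimes that are neither past nor future distinguishing. This is the reason for passing to $\lt_\mu$ in Theorem~\ref{thm:geroch}.
\end{rem}

\subsection{A counterexample}

Proposition~\ref{prop:cont} is special to volume functions. In general, Theorem~\ref{thm:BG} fails for the discontinuous generalized time functions allowed in \cite{SV}.

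\begin{ex}[Completeness without global hyperbolicity]
The spacetime $M:=\R^{1,1}\setminus\{(0,2)\}$ is not globally hyperbolic. Let $a_\pm:=(0,\pm1)$ and $M_\pm:=\{\pm t>0\}\cup\{a_\pm\}$. Set $f:=t^3\pm1$ on $M_\pm$, and $f:=0$ on the rest of $\{t=0\}$. Then $f$ increases strictly along causal curves.

A nontrivial step of a zigzag has null length at least $1$ unless it stays within $M_+$ or within $M_-$. Zigzags of small amplitude close to $\{t=0\}$ show that $\nd_f(p,a_\pm)=|t(p)|^3$ for $p\in M_\pm$. On a set $\{|t|\ge\delta\}$ with $\delta>0$, the null length of a zigzag within $M_+$ or $M_-$ is at least a fixed multiple of its Euclidean length. Hence $\nd_f$ is definite. Moreover, every Cauchy sequence is eventually constant, converges to $a_+$ or $a_-$, or converges to a point with $t\ne0$. So $\nd_f$ is complete.
\end{ex}

\end{document}
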